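\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}

\title[Degenerate neck pinches]{A dimension count for degenerate neck
  pinches along the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Sz\'ekelyhidi's theorem that the mean
  curvature flow of a generic closed surface in $\R^3$ has only
  spherical and nondegenerate cylindrical singularities at its first
  singular time. A degenerate neck pinch imposes seven conditions on
  the flow, while its position, time and axis provide only six
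  parameters. We make this count rigorous using one energy inequality
  and the fact that monotone functions are differentiable almost
  everywhere.
\end{abstract}

\maketitle

\section{Introduction}
Let $S_t\subset\R^3$ be a mean curvature flow of closed embedded
surfaces. Huisken conjectured that for a generic choice of $S_0$ every
singularity is modeled on a round sphere or cylinder. This is now a
theorem, due to
Chodosh-Choi-Mantoulidis-Schulze~\cite{CCMS24, CCMS24_2},
Chodosh-Choi-Schulze~\cite{CCS23} and Bamler-Kleiner~\cite{BK23},
following the work of Colding-Minicozzi~\cite{CM12}.

Cylindrical singularities can still fill out a curve, as happens for a
thin torus of revolution. Ilmanen~\cite[Problem 9]{IlmanenProb}
conjectured that generically they are isolated. The relevant notion is
that of a \emph{nondegenerate} cylindrical singularity, which goes
back to Angenent-Vel\'azquez~\cite{AV97} and is recalled in
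Section~\ref{sec:prelim}. Sun-Xue~\cite{SX22} and
Sun-Wang-Xue~\cite{SWX25} proved that such singularities are isolated
in spacetime. Up to the first singular time, the conjecture is
therefore a consequence of the following theorem of
Sz\'ekelyhidi~\cite[Theorem 1]{Sz26}, of which we give a new proof.

\begin{thm}\label{thm:main}
  Every smooth closed embedded surface $S_0\subset\R^3$ can be
  approximated in $C^\infty$, and in particular in $C^2$, by surfaces
  whose mean curvature flows have only spherical and nondegenerate
  cylindrical singularities at the first singular time.
\end{thm}

The method of \cite{Sz26} was extended to higher dimensional mean
convex flows in \cite{Sz26_2}, and to all times by
Daniels-Holgate-Hershkovits-Sz\'ekelyhidi~\cite{DHS26}. We do not
treat these extensions, or the flows with surgery constructed in
\cite{Sz26}. A local perturbation result for Type I singularities is
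given by Sun-Xue~\cite{SX26}.

We deduce Theorem~\ref{thm:main} from a statement about random initial
data. Fix a closed embedded surface $S$, an integer $k\geq 2$ and
$\delta>0$. Let $h_0=1$, let $h_1,h_2,\ldots$ be a dense sequence in
$C^\infty(S)$, and set $n_j=1+\Vert h_j\Vert_{C^{k+j}}$. Define
\begin{equation}\label{eq:cube}
  \Omega=\prod_{j\geq 0}\Big[-\frac{\delta}{2^jn_j},
  \frac{\delta}{2^jn_j}\Big], \qquad
  \phi_a=\sum_{j\geq 0}a_jh_j \quad\text{for } a\in\Omega.
\end{equation}
We give $\Omega$ the product of the normalized Lebesgue measures. Each
$\phi_a$ is smooth, with $\Vert\phi_a\Vert_{C^k}\leq 2\delta$. Let
$S^a_t$ be the flow starting from the normal graph of $\phi_a$ over
$S$, and let $T(a)$ be its first singular time.

\begin{thm}\label{thm:ae}
  If $\delta$ is sufficiently small, depending on $S$, then for almost
  every $a\in\Omega$ the flow $S^a_t$ has no degenerate cylindrical
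  singularity at time $T(a)$.
\end{thm}

Here is an outline of the proof. At a degenerate singularity the
rescaled flow converges to the cylinder exponentially fast. The
linearized operator on the cylinder has a seven dimensional space of
modes that do not decay. So if two flows have degenerate singularities
at the same point of spacetime, with the same axis, then these modes
can never dominate their difference. On the other hand, by varying
seven suitable coordinates of $a$ we can excite any combination of
these modes. It follows that among flows with a degenerate
singularity, these seven coordinates are locally a Lipschitz function
of the other coordinates and of the position, time and axis of the
singularity. The latter range over the six dimensional manifold
$\R^3\times\R\times S^2$, and a Lipschitz image of this manifold has
measure zero in $\R^7$.

The difficulty is that the flows are only cylindrical in a bounded
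region, so we must cut off their difference. The resulting error has
to be \emph{linear} in the size of the perturbation, all the way up to
the singular time. Thanks to the Gaussian weight, it is enough to have
such a bound for the spacetime volume between the two flows
(Proposition~\ref{prop:cone}). The spacetime volume enclosed by the
level set flow is a monotone function of $a_0$. It is therefore
differentiable almost everywhere, and this gives the required bound
for almost every $a$ (Lemma~\ref{lem:volume}).

We owe to \cite{Sz26} the plan of comparing two flows that both have
degenerate singularities, and of concluding that the bad parameters
form a null set. There a single mode is perturbed, and its growth is
followed using three annulus lemmas, non-concentration estimates,
frequency monotonicity, and barriers glued from mean convex
neighborhoods. The singularities are then removed one neighborhood at
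a time, which requires uniform estimates for nearby singularities and
the stability of nondegenerate ones. The proofs in \cite{Sz26_2,
DHS26} follow the same scheme. None of these steps is needed here. The
two substantial results that we quote are the genericity of spherical
and cylindrical singularities, and the dichotomy that defines
nondegeneracy. Both are also the starting point of \cite{Sz26}.

Our tools have their own history. The energy inequality is a version
of the cone condition from invariant manifold theory, used for blowup
problems by Filippas-Kohn~\cite{FK92} and Merle-Zaag~\cite{MZ98}, and
for cylindrical singularities in \cite{SX22, SX26}. The use of
backward uniqueness to prescribe a perturbation at a later time goes
back to Herrero-Vel\'azquez~\cite{HV92}, and appears in \cite{Sz26}
as well. Obtaining an estimate for almost every member of a monotone
family is an idea familiar from Struwe~\cite{Struwe88}, and from the
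study of almost every level set by Evans-Spruck~\cite{ES95}.

\section{Preliminary results}\label{sec:prelim}
All surfaces are closed and embedded, unless they are cylinders or
other blowup limits, but they need not be connected. Such a surface is
the boundary of a unique compact region $K$, and $\nu$ denotes the
outer unit normal of $K$. Spherical and cylindrical singularities are
understood to have multiplicity one.

We will use the following standard properties of the level set flow
$K_t$ of a compact set $K_0$, see \cite{ES91, CGG91, Ilmanen94}. Its
spacetime track is compact. It has the semigroup property, preserves
inclusions, and commutes with decreasing intersections. If $K_0$ is
the region bounded by a smooth surface, then $K_t$ is the region
bounded by the smooth flow for as long as this exists. We also use
that the distance between two disjoint smooth flows is nondecreasing.

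The next result is known. It is used only in the last paragraph of the
paper.

\begin{prop}\label{prop:generic}
  There is an open and dense set of surfaces, in the $C^\infty$
  topology, whose flows have only spherical and cylindrical
  singularities at the first singular time.
\end{prop}
\begin{proof}
  By \cite{BK23, CCMS24_2}, for a dense set of surfaces $S$ the
  unit-regular, cyclic, integral Brakke flow starting from $S$ has
  only spherical and cylindrical singularities. By \cite{HW20, CHH22}
  this Brakke flow is then unique. Its Gaussian densities are at most
  $\Theta=\sqrt{2\pi/e}<2$, the density of the cylinder. If $S^i\to S$
  smoothly, then the Brakke flows of the $S^i$ converge to that of
  $S$. By upper semicontinuity, their densities at their first
  singular times are at most $\Theta+o(1)$. The tangent flows at these
  times are smooth embedded shrinkers by Ilmanen~\cite{Ilmanen95}, and
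  they have multiplicity one since $\Theta<2$. By
  Bernstein-Wang~\cite[Corollary 1.2]{BW17} there is a $\delta_0>0$
  such that the only shrinkers in $\R^3$ with entropy at most
  $\Theta+\delta_0$ are planes, spheres and cylinders. So the
  conclusion holds in a neighborhood of $S$.
\end{proof}

We write points of $\R^3$ as $(y,z)\in\R\times\R^2$, with polar
coordinates $(r,\theta)$ for $z$, and we let $\cC=\{r=\sqrt2\}$. The
graph of a function $u$ over a subset of $\cC$ is the surface
$r=\sqrt2+u(y,\theta)$. For functions on $\cC$ we write
$\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ for the $L^2$ inner
product and norm with weight $e^{-y^2/4}$, and we set
$\Vert w\Vert_1^2=\Vert w\Vert^2+\Vert\nabla w\Vert^2$.

The rescaled flow of $S_t$ centered at $(x_0,T)$ is
\[ M_\tau=e^{\tau/2}(S_{T-e^{-\tau}}-x_0). \]
If $(x_0,T)$ is a cylindrical singularity, then by
Colding-Minicozzi~\cite{CM15}, after a rotation $M_\tau\to\cC$
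smoothly on compact sets. By Sun-Xue~\cite[Theorems 1.2 and 1.3]{SX22}
there is then a $c>0$ such that for large $\tau$ the surface $M_\tau$
is the graph of a function $u$ in the ball $B_{c\sqrt\tau}$, and on
this ball one of the following holds as $\tau\to\infty$:
\begin{itemize}
\item[(a)] $\big\Vert u-\frac{\sqrt2}{4\tau}(y^2-2)\big\Vert
  =o(\tau^{-1})$,
\item[(b)] $\Vert u\Vert_{C^1}=O(e^{-c\tau})$.
\end{itemize}
The singularity is called \emph{nondegenerate} in case (a), and
\emph{degenerate} in case (b). This is the notion used in \cite{Sz26},
where a sharper form of (b) is quoted from \cite{SWX25_2}.

We will sort the degenerate singularities into countably many classes,
in each of which the estimates are uniform by definition. Set
\[ R=R(\tau)=5\sqrt\tau,\qquad D_\tau=\cC\cap\{|y|\leq R(\tau)+2\}, \]
and let $\epsilon_0>0$ be a small absolute constant, to be fixed in
the proof of Proposition~\ref{prop:cone}.

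\begin{defn}\label{defn:neck}
  Let $\kappa\in(0,1/4]$ and $\tau_0\geq1$, and let $S_t$ be a smooth
  flow for $t\in[T-e^{-\tau_0},T)$. We say that it has a
  \emph{$(\kappa,\tau_0)$-neck} at
  \[ p=(x_0,T,\omega)\in\cX:=\R^3\times\R\times S^2\subset\R^7 \]
  if, after a rotation taking $\omega$ to $\partial_y$, the rescaled
  flow centered at $(x_0,T)$ has the following property. For all
  $\tau\geq\tau_0$ the set $M_\tau\cap\{|y|\leq R+2,\ r\leq2\}$ is the
  graph of a function $u$ over $D_\tau$, and
  \[ \Vert u\Vert_{C^2(D_\tau)}\leq\epsilon_0\kappa,\qquad
    \Vert u\Vert_{L^2(D_\tau)}\leq e^{-2\kappa\tau}. \]
\end{defn}

\begin{lemma}\label{lem:neck}
  If $S_t$ has a degenerate cylindrical singularity at $(x_0,T)$ with
  axis $\omega$, where $T$ is the first singular time, then it has a
  $(\kappa,m)$-neck at $(x_0,T,\omega)$ for some integers
  $\kappa^{-1}$ and $m$.
\end{lemma}
\begin{proof}
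  We use a standard consequence of pseudolocality
  \cite[Theorem 1.5]{INS19} and the interior estimates of
  Ecker-Huisken~\cite{EH91}. If $N^i_t$, for $t\in[-1,0)$, are flows
  with uniformly bounded area ratios, and $N^i_{-1}\to\cC$ locally in
  $C^1$ with multiplicity one, then $N^i_t\to\sqrt{-t}\,\cC$ smoothly
  on compact subsets of $\R^3\times(-1,0)$.

  Fix $s>0$ with $5e^{-s/2}<c$. Given any $\tau_i\to\infty$ and
  $|y_i|\leq R(\tau_i)+2$, consider the flows
  \[ N^i_t=\sqrt{-t}\,M_{\tau_i-s-\log(-t)}-(e^{-s/2}y_i,0). \]
  Since $c\sqrt{\tau_i-s}-e^{-s/2}|y_i|\to\infty$, property (b) shows
  that $N^i_{-1}\to\cC$ locally in $C^1$. Taking $t=-e^{-s}$, we find
  that $M_{\tau_i}-(y_i,0)\to\cC$ smoothly on compact sets. So for
  large $\tau$ we have the required graph over $D_\tau$, and
  $\Vert u\Vert_{C^2(D_\tau)}\to0$. Using (b) inside $B_{c\sqrt\tau}$
  and $|u|\leq1$ outside, we get
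  $\Vert u\Vert_{L^2(D_\tau)}=O(e^{-c\tau}+e^{-c^2\tau/8})$. It
  remains to choose $\kappa$ with $2\kappa<\min\{c,c^2/8\}$, and then
  $m$ large.
\end{proof}

The linearization of the rescaled flow at $\cC$ is
$\partial_\tau v=\cL v$, where
\[ \cL=\partial_y^2+\tfrac12\partial_\theta^2-\tfrac12y\partial_y+1. \]
This operator is self-adjoint, and
$\Vert w\Vert_1^2=\langle(2-\cL)w,w\rangle$. There is an orthogonal
basis of eigenfunctions given by the products of a Hermite polynomial
of degree $i$ in $y$ with $\cos l\theta$ or $\sin l\theta$, the
eigenvalue being $1-i/2-l^2/2$. The eigenfunctions with nonnegative
eigenvalue span the seven dimensional space
\[ E=\mathrm{span}\{1,\ y,\ z_1,\ z_2,\ yz_1,\ yz_2,\ y^2-2\}, \]
and all other eigenvalues are at most $-1/2$. Decomposing $w=w_++w_-$
with $w_+\in E$ and $w_-\perp E$, we define
\[ Pw=w_+-w_-,\qquad q(w)=\langle w,Pw\rangle
  =\Vert w_+\Vert^2-\Vert w_-\Vert^2. \]
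If $\kappa\in(0,1/4]$, then for each eigenvalue $\lambda$ we have
$|\lambda+\kappa|\geq\frac\kappa3(2-\lambda)$, and $\lambda+\kappa>0$
exactly when $\lambda\geq0$. Hence for $w\in C_c^\infty(\cC)$,
\begin{equation}\label{eq:gap}
  \langle(\cL+\kappa)w,Pw\rangle\geq\frac\kappa3\Vert w\Vert_1^2,
  \qquad \Vert Pw\Vert_1=\Vert w\Vert_1.
\end{equation}
Integration by parts gives
$\Vert y\psi\Vert^2=2\Vert\psi\Vert^2+4\langle y\psi,\psi_y\rangle$,
so $\Vert y\psi\Vert\leq4\Vert\psi\Vert_1$. For a compactly supported
vector field $F$ on $\cC$ it follows that
\begin{equation}\label{eq:div}
  |\langle\dv F,\psi\rangle|\leq\Vert F\Vert\big(\Vert\nabla\psi\Vert
  +\tfrac12\Vert y\psi\Vert\big)\leq3\Vert F\Vert\,\Vert\psi\Vert_1.
\end{equation}

Finally, a \emph{Jacobi field} along a smooth flow $S_t$, $t\in[0,T)$,
is a smooth solution of $\partial_tf=\Delta f+|A|^2f$. On compact
subintervals of $[0,T)$ the flow depends smoothly on its initial
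condition, and the derivative is the Jacobi field with the
corresponding initial value. The following lemma is well known.

\begin{lemma}\label{lem:dense}
  Let $t_0\in(0,T)$. As $f(\cdot,0)$ ranges over a dense subset of
  $C^\infty(S_0)$, the values $f(\cdot,t_0)$ of the corresponding
  Jacobi fields are dense in $C^0(S_{t_0})$.
\end{lemma}
\begin{proof}
  The map $f(\cdot,0)\mapsto f(\cdot,t_0)$ is linear and continuous,
  so it suffices to show that a signed measure $\mu$ annihilating its
  image is zero. Let $g$ solve the conjugate equation
  $-\partial_tg=\Delta g+(|A|^2-H^2)g$ for $t<t_0$, with final value
  $\mu$. For each Jacobi field $f$, the integral $\int_{S_t}fg$ is
  independent of $t$, and equals $\int f(\cdot,t_0)\,d\mu=0$. So
  $g(\cdot,0)=0$. By backward uniqueness for linear parabolic
  equations with smooth coefficients on a closed manifold
  \cite{LM60}, $g$ vanishes for all $t<t_0$. Therefore $\mu=0$.
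\end{proof}

\section{Comparing two degenerate cylindrical singularities}
In this section we show that the modes in $E$ cannot dominate the
difference of two flows with a neck at the same point, up to an error
controlled by the volume between the flows. Fix a smooth function
$\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on
$[1,\infty)$, and let $\chi(y,\tau)=\chi_0(|y|-R(\tau))$. From now on
$C$ denotes an absolute constant, which may change from line to line.

\begin{prop}\label{prop:cone}
  Let $t_0=T-e^{-\tau_0}$. Suppose that two flows $S_t=\partial K_t$
  and $S'_t=\partial K'_t$ both have $(\kappa,\tau_0)$-necks at
  $(0,T,\partial_y)$. Let $u,u'$ be the corresponding graph functions,
  and $v=u'-u$. Then
  \[ q\big((\chi v)(\cdot,\tau_0)\big)\leq
    C\kappa^{-1}e^{-\tau_0}\Lambda^2,\quad\text{where}\quad
    \Lambda=\sup_{D_{\tau_0}}|v(\cdot,\tau_0)|
    +\int_{t_0}^T|K_t\triangle K'_t|\,dt. \]
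\end{prop}
\begin{proof}
  The function $r=\sqrt2+u$ satisfies
  \[ r_\tau=\frac{(r^2+r_\theta^2)r_{yy}-2r_yr_\theta r_{y\theta}
      +(1+r_y^2)r_{\theta\theta}-r_\theta^2/r}
    {r^2(1+r_y^2)+r_\theta^2}-\frac1r+\frac12(r-yr_y), \]
  and so does $\sqrt2+u'$. The only term with an unbounded coefficient
  is linear. Subtracting the two equations, we find that on $D_\tau$
  \begin{equation}\label{eq:v}
    \partial_\tau v=\cL v+\dv(\alpha\nabla v)+\beta\cdot\nabla v
    +\zeta v,\qquad
    |\alpha|+|\nabla\alpha|+|\beta|+|\zeta|\leq C\epsilon_0\kappa.
  \end{equation}
  Here $\alpha$ is a symmetric matrix, and $\nabla\alpha$ is
  controlled because $\alpha$ depends only on $u,u'$ and their first
  derivatives.

  \medskip
  \noindent{\bf Step 1.} We first show that for all $\tau\geq\tau_0$,
  \begin{equation}\label{eq:sup}
    \sup_{|y|\leq R(\tau)+1}|v(\cdot,\tau)|\leq Ce^{5\tau/2}\Lambda.
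  \end{equation}
  Inside the solid cylinder $\{|y|\leq R+2,\ r\leq2\}$, the rescaling
  of $K_t\triangle K'_t$ is either the region between the two graphs,
  or its complement, which has larger volume. The rescaling multiplies
  spacetime volume by $e^{5\tau/2}$, so with respect to the unweighted
  area measure we have
  \begin{equation}\label{eq:L1}
    \int_{\tau_0}^\infty e^{-5\tau/2}\int_{D_\tau}|v|\,d\tau
    \leq C\Lambda.
  \end{equation}
  Fix $\tau_1\geq\tau_0$ and $|y_1|\leq R(\tau_1)+1$. In the variable
  $\tilde y=e^{(\tau_1-\tau)/2}y$ the term $-\frac12yv_y$ disappears
  from \eqref{eq:v}. On the region
  \[ Q=\{|\tilde y-y_1|\leq1,\ \tau_1-1\leq\tau\leq\tau_1\} \]
  we are left with a uniformly parabolic equation in divergence form,
  with bounded coefficients. The part of $Q$ where $\tau\geq\tau_0$
  lies in the domain of $v$, since $e^{-\tau/2}R(\tau)$ is decreasing
  for $\tau\geq1$.

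  Moser's local boundedness estimate (see \cite[Chapter
  VI]{Lieberman}) bounds a nonnegative subsolution at
  $(y_1,\theta,\tau_1)$ by a constant times its integral over $Q$. If
  $\tau_1\geq\tau_0+1$, we apply this to $|v|$. Otherwise we apply it
  to the positive part of $|v|-e^{2(\tau-\tau_0)}\Lambda$. This is a
  subsolution, since $1+\zeta\leq2$, and it vanishes at $\tau=\tau_0$,
  so it remains a subsolution when extended by zero to earlier times.
  In both cases \eqref{eq:L1} gives \eqref{eq:sup}.

  \medskip
  \noindent{\bf Step 2.} Let $w=\chi v$ and $\tilde\alpha=I+\alpha$.
  By \eqref{eq:v} we have $\partial_\tau w-\cL w=\dv F+G$, where
  \begin{align*}
    F&=\alpha\nabla w-2v\,\tilde\alpha\nabla\chi,\\
    G&=\beta\cdot\nabla w+\zeta w+v\big(\chi_\tau+\tfrac12y\chi_y
       -\beta\cdot\nabla\chi+\dv(\tilde\alpha\nabla\chi)\big).
  \end{align*}
  The terms containing derivatives of $\chi$ are supported where
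  $R\leq|y|\leq R+1$, and are bounded by $CR|v|$. Using \eqref{eq:sup}
  and $R^2=25\tau$, their weighted norms are at most
  \[ CRe^{-R^2/8}e^{5\tau/2}\Lambda\leq C\eta,\qquad\text{where }
    \eta=\sqrt\tau\,e^{-5\tau/8}\Lambda. \]
  Thus $\Vert F\Vert+\Vert G\Vert\leq
  C(\epsilon_0\kappa\Vert w\Vert_1+\eta)$. From \eqref{eq:gap} and
  \eqref{eq:div} we obtain
  \begin{align*}
    \frac12\frac{d}{d\tau}q(w)+\kappa q(w)
    &=\langle(\cL+\kappa)w,Pw\rangle+\langle\dv F+G,Pw\rangle\\
    &\geq\frac\kappa3\Vert w\Vert_1^2
      -C\big(\epsilon_0\kappa\Vert w\Vert_1+\eta\big)\Vert w\Vert_1.
  \end{align*}
  We fix $\epsilon_0$ so that $C\epsilon_0\leq1/6$ here. The right
  hand side is then at least $-C\kappa^{-1}\eta^2$, and so
  \[ \frac{d}{d\tau}\big(e^{2\kappa\tau}q(w)\big)
    \geq-C\kappa^{-1}e^{2\kappa\tau}\,\tau e^{-5\tau/4}\Lambda^2. \]
  By Definition~\ref{defn:neck} we have
  $|q(w)|\leq\Vert w\Vert^2\leq4e^{-4\kappa\tau}$, so
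  $e^{2\kappa\tau}q(w)\to0$ as $\tau\to\infty$. Integrating over
  $[\tau_0,\infty)$, and using $2\kappa\leq1/2$, we conclude that
  \[ q(w(\cdot,\tau_0))\leq
    C\kappa^{-1}\tau_0e^{-5\tau_0/4}\Lambda^2
    \leq C\kappa^{-1}e^{-\tau_0}\Lambda^2. \qedhere \]
\end{proof}

\section{Proof of the main results}
We return to the family $S^a_t$ defined using \eqref{eq:cube}. For a
sequence $a=(a_j)$ we write $\Vert a\Vert_*=\sum_jn_j|a_j|$. This norm
makes $\Omega$ a compact metric space with the product topology, and
for each $l$ there is a constant $C_l$ such that
\begin{equation}\label{eq:Cl}
  \Big\Vert\sum_ja_jh_j\Big\Vert_{C^l}\leq C_l\Vert a\Vert_*.
\end{equation}
We take $\delta$ small enough that for all $a\in\Omega$ and all small
$s>0$, the graphs of $\phi_a$ and $\phi_a\pm s$ are embedded, and the
latter two have distance at least $s/2$ from the first. Write $K^a_t$
for the region bounded by $S^a_t$.

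The point of the following lemma is that the constant $C_a$ does not
depend on $t_0$.

\begin{lemma}\label{lem:volume}
  There is a set $\Omega_0\subset\Omega$ of full measure such that for
  each $a\in\Omega_0$ there is a constant $C_a$ with the following
  property. Let $t_0\in(0,T(a))$, and let $S'_t=\partial K'_t$ be a
  smooth flow on $[t_0,T(a))$, such that $S'_{t_0}$ is the normal
  graph of a function $f$ over $S^a_{t_0}$. If $\sup|f|$ is
  sufficiently small, depending on $a$ and $t_0$, then
  \[ \int_{t_0}^{T(a)}|K^a_t\triangle K'_t|\,dt\leq C_a\sup|f|. \]
\end{lemma}
\begin{proof}
  For a small function $\phi\in C^\infty(S)$, let $K_t(\phi)$ be the
  level set flow of the region bounded by the graph of $\phi$, and set
  \[ V(\phi)=\int_0^\infty|K_t(\phi)|\,dt<\infty. \]
  Then $V$ is nondecreasing in $\phi$, and $V(\phi+s)\to V(\phi)$ as
  $s\searrow0$. So $V$ is upper semicontinuous with respect to uniform
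  convergence, and
  \[ \Omega_0=\Big\{a\,:\,\limsup_{n\to\infty}2^n\big(V(\phi_a+2^{-n})
    -V(\phi_a-2^{-n})\big)<\infty\Big\} \]
  is a Borel set. Recall that $h_0=1$. For fixed $a_1,a_2,\ldots$, the
  function $a_0\mapsto V(\phi_a)$ is monotone, hence differentiable
  almost everywhere. By Fubini's theorem $\Omega_0$ has full measure.
  For $a\in\Omega_0$, using monotonicity again, there is a $C_a$ such
  that
  \begin{equation}\label{eq:V}
    V(\phi_a+s)-V(\phi_a-s)\leq\tfrac13C_as
    \quad\text{for all small }s>0.
  \end{equation}

  Now let $s=3\sup|f|$, which we may assume is positive. If $s$ is
  small, then the flows of the graphs of $\phi_a\pm s$ are smooth up
  to time $t_0$, and their distance from $S^a_t$ remains at least
  $s/2$. Since $\sup|f|<s/2$, the inclusions
  \[ K_t(\phi_a-s)\subset K^a_t\cap K'_t,\qquad
    K^a_t\cup K'_t\subset K_t(\phi_a+s) \]
  hold at $t=t_0$. They are preserved by the level set flow, so
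  $K^a_t\triangle K'_t\subset K_t(\phi_a+s)\setminus K_t(\phi_a-s)$
  for all $t\in[t_0,T(a))$. The result follows from \eqref{eq:V}.
\end{proof}

Fix integers $\kappa^{-1}\geq4$ and $m\geq1$. Let
$Z=Z_{\kappa,m}\subset\Omega\times\cX$ be the set of pairs $(a,p)$,
with $p=(x_0,T(a),\omega)$, such that $T(a)>e^{-m}$ and $S^a_t$ has a
$(\kappa,m)$-neck at $p$. For a finite set of indices $J$ we split
$a=a_J+a_{J^c}$ in the obvious way, and write $|a_J|$ for the
Euclidean norm of $a_J$.

\begin{prop}\label{prop:lipschitz}
  Suppose that $(a,p)\in Z$ and $a\in\Omega_0$. Then there are a set
  $J$ of seven indices and an integer $N\geq 1$ such that
  \begin{equation}\label{eq:lip}
    |b_J-a_J|\leq N\big(|p'-p|+\Vert b_{J^c}-a_{J^c}\Vert_*\big)
  \end{equation}
  for all $(b,p')\in Z$ with $\Vert b-a\Vert_*+|p'-p|<1/N$.
\end{prop}
\begin{proof}
  We choose coordinates so that $p=(0,T,\partial_y)$. Let
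  $\tau_0\geq m$ be large, to be fixed at the end depending only on
  $\kappa$, $m$ and $C_a$. Set $t_0=T-e^{-\tau_0}$, and write $\chi$
  for $\chi(\cdot,\tau_0)$.

  The neck of $S^a_{t_0}$ is parametrized by $D_{\tau_0}$, and on it
  $|\nu\cdot\partial_r|\geq1/2$. If we move $S^a_{t_0}$ with normal
  velocity $f$, then the graph function $u(\cdot,\tau_0)$ changes at
  the rate
  \[ \hat f=\frac{e^{\tau_0/2}f}{\nu\cdot\partial_r}
    \quad\text{on }D_{\tau_0}. \]
  Let $\psi_1,\ldots,\psi_7$ be a fixed orthonormal basis of $E$, and
  let $F_i$ be the function on $S^a_{t_0}$, supported in the neck,
  with $\hat F_i=\chi\psi_i$.

  The derivative of $S^a_t$ with respect to $a_j$ is a Jacobi field
  $f_j$. Its initial value is $h_j$ multiplied by a smooth positive
  function independent of $j$, namely the inner product of the normals
  of $S$ and $S^a_0$. By Lemma~\ref{lem:dense} we can choose distinct
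  indices $j_1,\ldots,j_7$ with
  $|f_{j_i}(\cdot,t_0)-F_i|\leq e^{-\tau_0}$ on $S^a_{t_0}$. Let
  $J=\{j_1,\ldots,j_7\}$. For a unit vector $\xi\in\R^7$ consider
  $f=\sum_i\xi_if_{j_i}(\cdot,t_0)$. We have
  $|\hat f-\chi\sum_i\xi_i\psi_i|\leq Ce^{-\tau_0/2}$, and the
  $\psi_i$ grow at most quadratically. In particular
  $\Vert\chi\hat f-\sum_i\xi_i\psi_i\Vert$ is as small as we like once
  $\tau_0$ is large, and then
  \begin{equation}\label{eq:fxi}
    q(\chi\hat f)\geq\tfrac12,\qquad
    \sup_{S^a_{t_0}}|f|+\sup_{D_{\tau_0}}|\hat f|\leq C\tau_0.
  \end{equation}

  Suppose that for this $J$ no $N$ has the required property. Then
  there are $(b^n,p^n)\in Z$ converging to $(a,p)$, such that
  $\gamma_n=|b^n_J-a_J|>0$ and
  \[ |p^n-p|+\Vert b^n_{J^c}-a_{J^c}\Vert_*=o(\gamma_n). \]
  By \eqref{eq:Cl}, along a subsequence
  $\gamma_n^{-1}(\phi_{b^n}-\phi_a)\to\sum_i\xi_ih_{j_i}$ in
  $C^\infty(S)$ for a unit vector $\xi$. Let $f$ be the corresponding
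  function as above. Write $p^n=(x_n,T_n,\omega_n)$, and choose
  rotations $O_n$ with $O_n\omega_n=\partial_y$ and
  $|O_n-I|=o(\gamma_n)$. The flows
  \[ S^n_t=O_n\big(S^{b^n}_{t+T_n-T}-x_n\big) \]
  have $(\kappa,\tau_0)$-necks at $p$, as does $S^a_t$. The rotations
  and spacetime translations used here have size $o(\gamma_n)$. So by
  smooth dependence on the initial condition, $S^n_{t_0}$ is the
  normal graph over $S^a_{t_0}$ of a function $\gamma_n(f+o(1))$. The
  difference $v_n$ of the graph functions of $S^n_t$ and $S^a_t$
  therefore satisfies $\gamma_n^{-1}v_n(\cdot,\tau_0)\to\hat f$
  uniformly on $D_{\tau_0}$.

  We apply Proposition~\ref{prop:cone} to these two flows, and bound
  the volume term using Lemma~\ref{lem:volume}. Dividing by
  $\gamma_n^2$ and letting $n\to\infty$, with $\tau_0$ fixed, we get
  \[ q(\chi\hat f)\leq C\kappa^{-1}e^{-\tau_0}
    \big(\sup|\hat f|+C_a\sup|f|\big)^2. \]
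  Together with \eqref{eq:fxi} this gives
  $\frac12\leq C\kappa^{-1}(1+C_a)^2\tau_0^2e^{-\tau_0}$, which is
  false if $\tau_0$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
  Let $Z_{\kappa,m,J,N}$ be the set of points $(a,p)\in Z_{\kappa,m}$
  at which the conclusion of Proposition~\ref{prop:lipschitz} holds
  with the given $J$ and $N$. There are countably many such sets. If
  $a\in\Omega_0$ and $S^a_t$ has a degenerate cylindrical singularity
  at time $T(a)$, then by Lemma~\ref{lem:neck} and
  Proposition~\ref{prop:lipschitz}, $a$ lies in the projection to
  $\Omega$ of one of them. Since $\Omega\times\cX$ is separable, each
  $Z_{\kappa,m,J,N}$ is a countable union of subsets $Y$ of diameter
  less than $1/N$. It suffices to show that the projection of such a
  $Y$ has measure zero.

  The inequality \eqref{eq:lip} holds for any two points of $Y$, and
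  hence for any two points of the compact set $\overline Y$. Let
  $W\subset\Omega$ be the projection of $\overline Y$, which is
  compact and so measurable. If we fix $a_{J^c}$, then \eqref{eq:lip}
  shows that on the corresponding slice of $\overline Y$ the vector
  $a_J\in\R^7$ is a Lipschitz function of $p$. So each slice of $W$ is
  the Lipschitz image of a subset of the six dimensional manifold
  $\cX$, and has measure zero in $\R^7$. By Fubini's theorem $W$ has
  measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\mathcal U$ be a $C^\infty$ neighborhood of $S_0$. By
  Proposition~\ref{prop:generic} it contains a nonempty open set
  $\mathcal U'$ of surfaces whose flows have only spherical and
  cylindrical singularities at the first singular time. Choose
  $S\in\mathcal U'$, and then $k$ large and $\delta$ small, so that
  $S^a_0\in\mathcal U'$ for all $a\in\Omega$. By Theorem~\ref{thm:ae},
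  for almost every $a$ all cylindrical singularities of $S^a_t$ at
  time $T(a)$ are nondegenerate. Any such $S^a_0$ is the required
  approximation.
\end{proof}

\end{document}
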